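\documentclass[a4paper,twoside,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\newcommand{\pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\CC}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\hA}{\widehat A}
\newcommand{\hH}{\widehat H}
\newcommand{\hL}{\widehat L}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\begin{document}

\title[The Petri theorem on an abelian surface]{The Petri theorem for curves on an abelian surface}
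\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a polarization of genus $g$ on a complex abelian surface, such that all curves in its class are integral. We prove that a general curve of $|H|$ satisfies the Petri condition in every degree, including $g-1$. We also show that the Brill-Noether locus of the whole system $|H|$ in degree $g-1$ and rank $r$ is non-empty exactly when $(r+1)^2\leq 2g-1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a complex abelian surface and let $H$ be an ample line bundle on $A$, with $H^2=2g-2$. We assume that
\[
\text{\it every effective divisor algebraically equivalent to $H$ is integral.} \tag{$*$}
\]
This holds, for instance, if $H$ generates the N\'eron-Severi group. A general $C\in|H|$ is then a smooth curve of genus $g$. Recall that $C$ is a {\it Petri curve} if the multiplication map
\[
\mu_L: H^0(L)\otimes H^0(\omega_C\otimes L^{-1})\to H^0(\omega_C)
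\]
is injective for every line bundle $L$ on $C$. In that case each scheme of linear series $G^r_d(C)$ is smooth of dimension
\[
\rho:=g-(r+1)(g-d+r),
\]
and it is empty if $\rho<0$. The general curve of genus $g$ is a Petri curve by \cite{Gieseker}. On a K3 surface, Lazarsfeld proved that $(*)$ forces a general member of $|H|$ to be a Petri curve \cite{Lazarsfeld}. His proof uses the vanishing of $H^1(\cO)$.

\medskip\noindent
{\bf QUESTION} {\it Does Lazarsfeld's theorem hold on abelian surfaces?}
\medskip

The known results are as follows. Paris used the Fourier-Mukai transform to show that $G^r_d(C)$ has the expected dimension for $d\neq g-1$, see \cite{Paris} and the account of it in \cite{KLM}. Knutsen, Lelli-Chiesa and Mongardi obtained the expected dimension for all $d$ by degeneration, when $(A,H)$ is general in moduli \cite[Thm.~1.4]{KLM}. Bayer and Li \cite{BayerLi} considered the locus
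\[
V^r_d(|H|):=\{(C,L)\mid C\in|H|,\ \chi(L)=d-g+1,\ h^0(L)\geq r+1\},
\]
where $L$ is torsion free of rank one on $C$. For $\NS(A)=\mathbb ZH$ and $d\neq g-1$ they determined when it is non-empty, and proved that it then has dimension $\rho+g-2$. Thus both methods which work on a fixed surface leave out the degree $g-1$, that is, the singularities of the theta divisor of $C$. We treat this degree and prove the following two statements.

\medskip\noindent
{\bf THEOREM A} {\it For every pair $(A,H)$ satisfying $(*)$, a general curve of $|H|$ is a Petri curve.}

\medskip\noindent
{\bf THEOREM B} {\it Assume $(*)$ and let $r\geq0$. Then $V^r_{g-1}(|H|)$ is non-empty if and only if
\[
(r+1)^2\leq 2g-1 .
\]
If $r(r+5)\leq 2g$ it has pure dimension $\rho+g-2$.}
\medskip

As a consequence, on an abelian surface of Picard number one, an ample linear system contains a Petri curve if and only if its class is primitive: see Corollary \ref{primitive}.

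The proofs take place on the dual surface $\hA$. We show that the Fourier-Mukai transform of a sheaf $L$ with $\chi(L)\leq0$ is a sheaf $\hL$. An obstruction to the smoothness of the Brill-Noether locus at $L$ gives an endomorphism of $\hL$ with a pole at the origin. If $\chi(L)<0$ then $\hL$ is torsion free and no such endomorphism exists. This case is close to the work of Paris, which we know only through \cite{KLM}, and we claim no priority for it.

If $\chi(L)=0$ then $\hL$ is supported on the curve
\[
D_L:=\{P\in\hA\mid h^0(L\otimes P)\geq1\},
\]
and obstructions do occur. Each of them defines a pencil on the normalization of $D_L$, with one fibre concentrated over the origin. We bound the number of moduli of the curves carrying such a pencil, and then the number of moduli of the sheaves $\hL$ on each curve. The sum is at most $g-1$, while the curves in the class of $H$ depend on $g$ parameters. Hence a general $C$ carries no obstructed sheaf.

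The case $g=5$, $r=2$ shows why an estimate of this kind is needed. Here $\rho+g-2=-1$, and yet $V^2_4(|H|)$ is non-empty. Its points correspond to sheaves on curves of $\hA$ with a triple point at the origin, and all of them are obstructed.

\section{Notations and preliminary results}

From now on $(A,H)$ satisfies $(*)$. We call a class in the N\'eron-Severi group of an abelian surface {\it positive} if it is the class of a non-zero effective divisor. The positive classes are the non-zero integral classes in the closure of the ample cone. Condition $(*)$ says that $H$ is not the sum of two positive classes. In particular $H$ is primitive. A general member of $|H|$ is smooth \cite[\S10.1]{BL}.

We denote by $\{H\}$ the variety of all effective divisors algebraically equivalent to $H$. It is a $\P^{g-2}$-bundle over a component of $\pic(A)$, so it is smooth and irreducible of dimension $g$. Translations permute the fibres of this bundle transitively.

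Let $\cM_\chi$ be the moduli space of pure one-dimensional sheaves $L$ on $A$ with $c_1(L)=H$ in $\NS(A)$ and $\chi(L)=\chi$. By $(*)$ these are the torsion free sheaves of rank one on the curves of $\{H\}$, and all of them are stable. By \cite{Mukai2} the space $\cM_\chi$ is smooth of dimension $2g$, with tangent space $\Ext^1(L,L)$ at $L$. Here and below $\Ext$ groups are taken on the surface. The Fitting support defines a morphism
\[
\pi:\cM_\chi\to\{H\},
\]
whose fibre over a smooth curve $C$ is $\pic^{\chi+g-1}(C)$. The cohomology of $L$ stratifies $\cM_\chi$ by the locally closed determinantal subschemes
\[
\cM_\chi^a:=\{L\in\cM_\chi\mid h^0(L)=a\}.
\]

\begin{defi}
A sheaf $L\in\cM_\chi$ is {\it unobstructed} if the cup product
\[
c_L:\Ext^1(L,L)\to\Hom(H^0(L),H^1(L))
\]
is surjective. Otherwise it is {\it obstructed}.
\end{defi}

By Serre duality on $A$ the transpose of $c_L$ is, up to sign, the composition map
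\[
\nu_L:\Hom(\cO_A,L)\otimes\Ext^1(L,\cO_A)\to\Ext^1(L,L).
\]
So $L$ is obstructed if and only if $\nu_L$ is not injective.

\begin{lem}\label{smooth}
Let $L\in\cM^a_\chi$ be unobstructed. Then $\cM^a_\chi$ is smooth of dimension $2g-a(a-\chi)$ at $L$, with tangent space $\ker c_L$.
\end{lem}

\begin{proof}
On an \'etale neighbourhood of $L$ the cohomology of the universal sheaf is computed by a matrix $\cO^a\to\cO^{a-\chi}$ which vanishes at $L$. Its entries define $\cM^a_\chi$, and its differential at $L$ is $c_L$.
\end{proof}

Let $\cP$ be the normalized Poincar\'e bundle on $A\times\hA$ and let $\Phi:D^b(A)\to D^b(\hA)$ be the Fourier-Mukai equivalence with kernel $\cP$. We use the following facts, see \cite{Mukai1} and \cite[Ch.~9]{Huybrechts}. One has
\[
\Phi(\cO_x)=\cP_x\in\pic^0(\hA),\qquad \Phi(\cO_A)=\cO_o[-2],
\]
where $o$ is the origin of $\hA$. The composition of $\Phi$ with the analogous functor for $\hA$ is $(-1)^*[-2]$. On Chern characters $\Phi$ acts by
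\[
(r,\delta,\chi)\mapsto(\chi,-\widehat\delta,r),
\]
where $\delta\mapsto\widehat\delta$ is an isometry of $\NS(A)$ onto $\NS(\hA)$ which identifies the ample cones. It follows that the pair $(\hA,\hH)$ also satisfies $(*)$, with the same $g$.

We will need two estimates which do not involve $\Phi$. The first one concerns sheaves on a fixed curve.

\begin{prop}\label{generators}
Let $D$ be an integral projective curve of arithmetic genus $g$ on a smooth surface, let $o\in D$ and let $a\geq2$. Consider the torsion free sheaves of rank one on $D$, of given Euler characteristic, whose stalk at $o$ needs at least $a$ generators. They form a set of dimension at most $g-\binom a2$.
\end{prop}

\begin{proof}
We may assume that $o$ is singular. Let $p$ be a singular point of $D$, with delta invariant $\delta_p$. Write its complete local ring as $\CC[[x]][y]/(F)$, where $F$ is a Weierstrass polynomial of degree $m$ with no term in $y^{m-1}$. The total ring of fractions $K_p$ is a vector space of dimension $m$ over $\CC((x))$. On it $y$ acts as a traceless, regular semisimple, topologically nilpotent operator.

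Let $X_p$ be the set of $y$-stable $\CC[[x]]$-lattices $\Lambda\subset K_p$. Let $Y_p$ be the set of pairs formed by such a lattice and a complete $y$-stable flag in $\Lambda/x\Lambda$. These are the affine Springer fibres of $y$ in the affine Grassmannian and in the affine flag variety. They are countable unions of projective varieties, and
\[
\dim Y_p=\dim X_p=\delta_p .
\]
The first equality is due to Kazhdan and Lusztig \cite[\S4]{KL}. The second is the formula of \cite{Bez}, which gives $2\dim X_p=\operatorname{ord}_x\operatorname{disc}F-(m-b)=2\delta_p$ for a singularity with $b$ branches.

Suppose that $\Lambda\in X_o$ needs at least $a$ generators, that is, $\dim\Lambda/(x,y)\Lambda\geq a$. Fix a complete $y$-stable flag in $(x,y)\Lambda/x\Lambda$. Every complete flag of $\Lambda/(x,y)\Lambda$ extends it to a $y$-stable flag of $\Lambda/x\Lambda$. So the fibre of $Y_o\to X_o$ over $\Lambda$ has dimension at least $\binom a2$, and such lattices form a set of dimension at most $\delta_o-\binom a2$.

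Now embed a torsion free sheaf of rank one in the constant sheaf $\CC(D)$. It is determined by a lattice at each singular point and by a divisor $B$ on the smooth locus. Let $h=g-\sum\delta_p$ be the geometric genus and fix a smooth point $x_0$. By Riemann-Roch on the normalization, after multiplying by a rational function we have $B=B'+\ell x_0$, with $B'$ effective of degree at most $h$. Hence the sheaves of the statement lie in countably many families of dimension at most $h+\sum\delta_p-\binom a2$.
\end{proof}

The second estimate concerns curves on $\hA$.

\begin{defi}
For $k\geq2$, $T_k\subset\{\hH\}$ is the set of curves whose normalization carries a rational function of degree $k$ with all its poles lying over $o$.
\end{defi}

Pencils on normalizations of curves in an abelian surface were bounded in \cite{KLM} by applying bend and break to the associated rational curves. We use the same method, with one fibre of the pencil fixed.

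\begin{prop}\label{curves}
$\dim T_k\leq k-2$.
\end{prop}

\begin{proof}
Let $S$ be the $k$-th symmetric product of $\hA$. For $\delta\in\NS(\hA)$ let $\delta^{(k)}$ be the class on $S$ which pulls back to $\sum pr_i^*\delta$ on $\hA^k$. It is ample if $\delta$ is ample. An integral curve $\Gamma\subset S$ is a family of effective zero-cycles. Its total space is an effective one-cycle on $\Gamma\times\hA$, whose push-forward to $\hA$ we denote by $z(\Gamma)$. We have
\[
\delta^{(k)}\cdot\Gamma=\delta\cdot z(\Gamma),
\]
so the class of $z(\Gamma)$ is positive.

Let $R$ be the set of pairs $(\gamma,D)$, where $D\in\{\hH\}$ and $\gamma:\P^1\to S$ is a morphism, such that
\begin{itemize}
\item[--] $\deg\gamma^*\delta^{(k)}=\delta\cdot\hH$ for all $\delta\in\NS(\hA)$;
\item[--] $\gamma(\infty)=k\cdot o$, and a general cycle $\gamma(t)$ is reduced;
\item[--] all the cycles $\gamma(t)$ are supported on $D$.
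\end{itemize}
This is a quasi-projective set, and $D$ is determined by $\gamma$. Let $D\in T_k$, with normalization $u:X\to D$ and function $f$. Then $\gamma(t):=u_*f^*(t)$ defines a point of $R$ over $D$. The group of affine transformations of $\P^1$ acts on $R$ with finite stabilizers and does not change $D$. So it suffices to prove that each irreducible component $R'$ of $R$ has dimension at most $k$.

Consider the map $e:R'\to S$ sending $(\gamma,D)$ to $\gamma(0)$. Since $R'$ is invariant under the affine group, a general point of $e(R')$ is a reduced cycle. In particular it is different from $k\cdot o$. Suppose that the fibre of $e$ over it has dimension at least $2$. Then $\gamma$ moves in a two-dimensional family with $\gamma(0)$ and $\gamma(\infty)$ fixed. By Mori's lemma \cite[Prop.~3.2]{Debarre}, $\gamma_*\P^1$ is numerically equivalent to an effective one-cycle which is not integral. Applying $z$ we write $\hH$ as a sum of two positive classes, against $(*)$. Hence
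\[
\dim R'\leq\dim e(R')+1 .
\]

Let $V\subset e(R')$ be a smooth dense subvariety consisting of reduced cycles. All of them are rationally equivalent to $k\cdot o$. A non-zero holomorphic two-form on $\hA$ induces a symplectic form on the locus of reduced cycles. By Mumford's theorem \cite{Mumford} this form vanishes on any family of rationally equivalent cycles, so it vanishes on $V$. Moreover $V$ lies in a fibre of the sum map $S\to\hA$. At a reduced cycle the tangent space to this fibre is the orthogonal of the diagonal in $(T_o\hA)^k$, which is a symplectic subspace of dimension $2k-2$. Therefore $\dim V\leq k-1$ and $\dim R'\leq k$.
\end{proof}

\section{The transform $\hL$}

In this section $L\in\cM_\chi$ with $\chi\leq0$, and $C$ is the support of $L$. We put
\[
\hL:=\Phi(L)[1].
\]
Its Chern character is $(-\chi,\hH,0)$. Let $R^0$ and $R^1$ be the cohomology sheaves of $\Phi(L)$.

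Choose a reduced divisor $Z$ of large degree in the smooth locus of $C$. The transform of $0\to L\to L(Z)\to\cO_Z\to0$ is an exact sequence
\begin{equation}\label{resolution}
0\to R^0\to K^0\to K^1\to R^1\to0,\qquad K^1=\bigoplus_{x\in Z}\cP_x,
\end{equation}
with $K^0$ locally free. In particular $R^0$ is reflexive, hence locally free. The transform of $0\to L(-Z)\to L\to\cO_Z\to0$ shows that $R^0$ also embeds in $K^1$.

\begin{lem}\label{positive}
{\rm 1)} If $N\neq0$ is a torsion free quotient of $R^1$, then $c_1(N)$ is positive.

\noindent{\rm 2)} If $R^0\neq0$, then $-c_1(R^0)$ is positive.
\end{lem}

\begin{proof}
1) Some partial sum $K'$ of the summands of $K^1$ maps to $N^{**}$ by a generic isomorphism. Its determinant vanishes on an effective divisor of class $c_1(N)$. If this divisor is zero then $N^{**}\cong K'$, so there is a non-zero map from $R^1$ to some $\cP_x$. This is impossible, because
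\[
\Hom(R^1,\cP_x)=\Hom(\Phi(L)[1],\Phi(\cO_x))=\Hom(L[1],\cO_x)=0 .
\]

2) The projection of $R^0\subset K^1$ to some partial sum $K'$ is a generic isomorphism. Its determinant vanishes on an effective divisor of class $-c_1(R^0)$. If this divisor is zero then $R^0\cong K'$. But $\Hom(\cP_x,R^0)=\Hom(\cO_x,L)=0$, since $L$ is pure.
\end{proof}

\begin{prop}\label{transform}
The complex $\hL$ is a sheaf, and the minimal number of generators of its stalk at $o$ is $h^1(L)$. Moreover:

\noindent{\rm 1)} If $\chi<0$, then $\hL$ is torsion free and every endomorphism of $\hL^{**}$ is scalar.

\noindent{\rm 2)} If $\chi=0$, then $\hL$ is torsion free of rank one on a curve $D_L\in\{\hH\}$. The map $L\mapsto\hL$ is an isomorphism of $\cM_0$ onto the corresponding moduli space $\widehat\cM_0$ of the pair $(\hA,\hH)$.
\end{prop}

\begin{proof}
Suppose $R^0\neq0$. Then $\rk R^1=\rk R^0-\chi>0$. The first Chern class of a torsion sheaf is zero or positive, so $c_1(R^1)$ is positive by Lemma \ref{positive}. The equality $\hH=c_1(R^1)-c_1(R^0)$ now contradicts $(*)$. Hence $R^0=0$ and $\hL=R^1$. By (\ref{resolution}) this sheaf has homological dimension at most one, so it has no non-zero subsheaf of finite length. The number of generators at $o$ is given by
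\[
\Hom(\hL,\cO_o)=\Ext^1(L,\cO_A)=H^1(L)^* .
\]

1) Let $T$ be the torsion of $\hL$. The class $c_1(\hL/T)$ is positive, so $c_1(T)=0$ by $(*)$. Then $T$ has finite length, and $T=0$.

For the second assertion we argue as in \cite{Lazarsfeld}. Suppose $\hL^{**}$ has a non-scalar endomorphism. Subtracting an eigenvalue we get a non-zero endomorphism whose image $N$ has rank smaller than $\rk\hL$. Outside a finite set, both $N$ and the quotient of $\hL^{**}/N$ by its torsion agree with non-zero torsion free quotients of $\hL$. So $c_1(N)$ and $c_1(\hL^{**}/N)$ are positive. Their sum is $\hH$, a contradiction.

2) The sheaf $\hL$ is pure with Chern character $(0,\hH,0)$, so it is a point of $\widehat\cM_0$. The resolution (\ref{resolution}) can be formed locally in families and commutes with base change. Hence $L\mapsto\hL$ is a morphism. The same construction applies to $(\hA,\hH)$, and both compositions are $(-1)^*$.
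\end{proof}

The next proposition translates obstructions in terms of $\hL$.

\begin{prop}\label{endomorphism}
Let $L$ be obstructed. Then there are a subsheaf $N\subset\hL$, with
\[
\hL/N\cong\cO_o^{\,j},\qquad 1\leq j\leq h^0(L),
\]
and a homomorphism $f:N\to\hL$ which is not a scalar multiple of the inclusion.
\end{prop}

\begin{proof}
Take a non-zero element $\sum_{i=1}^js_i\otimes t_i$ of $\ker\nu_L$, written with $j$ minimal. Then the $s_i$ are linearly independent and so are the $t_i$. In particular $j\leq h^0(L)$. The equivalence $\Phi[1]$ sends $\cO_A$ to $\cO_o[-1]$. It turns $s_i$ and $t_i$ into elements
\[
\hat s_i\in\Ext^1(\cO_o,\hL),\qquad \hat t_i\in\Hom(\hL,\cO_o),\qquad\text{with}\quad \sum\hat s_i\circ\hat t_i=0 .
\]
Since the $\hat t_i$ are independent, they define a surjection $\hL\to\cO_o^{\,j}$. Let $N$ be its kernel and consider the exact sequence
\[
\Hom(\hL,\hL)\to\Hom(N,\hL)\to\Ext^1(\cO_o^{\,j},\hL)\to\Ext^1(\hL,\hL).
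\]
The element $(\hat s_1,\dots,\hat s_j)$ of the third term is non-zero and maps to zero. So it comes from a homomorphism $f:N\to\hL$ which does not extend to $\hL$.
\end{proof}

\begin{cor}\label{negative}
If $\chi<0$, every $L\in\cM_\chi$ is unobstructed.
\end{cor}

\begin{proof}
Otherwise take $N$ and $f$ as above. Since $N^{**}=\hL^{**}$, the map $f$ extends to a non-scalar endomorphism of $\hL^{**}$. This contradicts Proposition \ref{transform}.
\end{proof}

\section{The obstructed sheaves of degree $g-1$}

Now let $\chi=0$. We denote by $\cN^a$ the closed subset of $\cM^a_0$ formed by the obstructed sheaves.

\begin{lem}\label{pencil}
If $L\in\cN^a$, then $D_L\in T_k$ for some $k$ with $2\leq k\leq a$.
\end{lem}

\begin{proof}
Take $N$, $j$ and $f$ as in Proposition \ref{endomorphism}. Both $N$ and $\hL$ are torsion free of rank one on the integral curve $D_L$. So $f$ is the multiplication by a non-constant rational function, which we also call $f$. Let $k$ be its degree. We have $k\geq2$, because $\hA$ contains no rational curve.

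At a point $p\neq o$ of $D_L$ the function $f$ preserves the finitely generated faithful module $\hL_p$. Hence it is integral over the local ring of $D_L$ at $p$. This shows that all the poles of $f$ on the normalization lie over $o$.

For general $c\in\CC$ the function $f-c$ vanishes at $k$ distinct smooth points of $D_L$, all different from $o$. They belong to the support of the cokernel of the injective map
\[
f-c:N\to\hL .
\]
This cokernel has length $\chi(\hL)-\chi(N)=j$. Therefore $k\leq j\leq a$.
\end{proof}

\begin{teo}\label{bound}
The set $\cN^a$ is empty for $a\leq1$. For $a\geq2$ one has
\[
\dim\cN^a\leq g-1-\binom{a-1}2 .
\]
\end{teo}

\begin{proof}
The first assertion follows from Lemma \ref{pencil}. For the second, identify $\cM_0$ with $\widehat\cM_0$ and consider the support map $\cN^a\to\{\hH\}$. Its image lies in $T_2\cup\dots\cup T_a$, which has dimension at most $a-2$ by Proposition \ref{curves}. If $L\in\cN^a$ then $h^1(L)=a$, so $\hL$ needs $a$ generators at $o$. By Proposition \ref{generators} each fibre has dimension at most $g-\binom a2$. Finally
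\[
(a-2)+g-\binom a2=g-1-\binom{a-1}2 .\qedhere
\]
\end{proof}

\section{The Petri map of a general curve}

We can now prove Theorem A. As in \cite{Lazarsfeld}, the last step is generic smoothness.

\begin{teo}\label{petri}
A general curve of $|H|$ is a Petri curve.
\end{teo}

\begin{proof}
The Petri condition is open, and every curve of $\{H\}$ is a translate of a curve of $|H|$. So it suffices to find a Petri curve in $\{H\}$. Exchanging $L$ with $\omega_C\otimes L^{-1}$, we need only consider line bundles with $h^0(L)\geq1$ and $1-g\leq\chi(L)\leq0$. These lie in finitely many strata $\cM^a_\chi$.

By Corollary \ref{negative} and Theorem \ref{bound}, the obstructed sheaves in these strata form a set of dimension at most $g-1$. Since $\dim\{H\}=g$, there is a dense open set $U\subset\{H\}$ of smooth curves supporting none of them. By Lemma \ref{smooth} each scheme $\cM^a_\chi\cap\pi^{-1}(U)$ is smooth. After shrinking $U$ we may assume that each of them is empty or smooth over $U$.

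Let $C\in U$ and let $L$ be a line bundle on $C$ in one of these strata. Then $\ker c_L$ maps onto the tangent space of $U$ at $C$. The kernel of $d\pi$ is $H^1(\cO_C)$, so
\[
\Ext^1(L,L)=\ker c_L+H^1(\cO_C).
\]
Since $c_L$ is surjective, its restriction
\[
H^1(\cO_C)\to\Hom(H^0(L),H^1(L))
\]
is surjective too. This map is the transpose of $\mu_L$.
\end{proof}

\begin{cor}\label{primitive}
Assume $\NS(A)=\mathbb ZH$ and let $m\geq1$. Then $|mH|$ contains a smooth Petri curve if and only if $m=1$.
\end{cor}

\begin{proof}
The case $m=1$ is Theorem \ref{petri}. Let $m\geq2$. By openness it suffices to show that a general $C\in|mH|$ is not a Petri curve.

Suppose $h^0(H)\geq2$. Then $L:=H|_C$ has two independent sections $s,t$, and $\omega_C\otimes L^{-2}=L^{m-2}$ has a section $v\neq0$. The tensor $s\otimes tv-t\otimes sv$ is a non-zero element of $\ker\mu_L$.

Suppose $h^0(H)=1$. Then $A$ is the Jacobian of a smooth curve of genus two and $C$ has genus $m^2+1$. Brivio and Verra \cite{BV} proved that $W:=W^{m-1}_{m^2}(C)$, for which $\rho=1$, has an irreducible component isomorphic to that curve of genus two. If $C$ were a Petri curve then $W$ would be smooth, and it is connected by \cite{FL}. So $W$ would have genus two. But the class of $W$ is a positive multiple of a power of the theta class \cite[Ch.~V]{ACGH}. Hence $W$ generates the Jacobian of $C$, which has dimension $m^2+1>2$. This is a contradiction.
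\end{proof}

\section{The Brill-Noether loci of degree $g-1$}

It is convenient to work with
\[
\cW^r:=\{L\in\cM_0\mid h^0(L)\geq r+1\}.
\]
The determinant maps $\cW^r$ to a component of $\pic(A)$, and all the fibres are translates of $V^r_{g-1}(|H|)$. So Theorem B is equivalent to the same statement for $\cW^r$, with $\rho+g$ in place of $\rho+g-2$.

\begin{lem}\label{multiplicity}
$\cW^r$ is non-empty if and only if some curve of $\{\hH\}$ has a point of multiplicity at least $r+1$.
\end{lem}

\begin{proof}
Let $L\in\cW^r$. A minimal presentation of $\hL$ at $o$ is a square matrix of size at least $r+1$, whose entries vanish at $o$. Its determinant is a local equation of $D_L$.

Conversely, let $D\in\{\hH\}$ have a point of multiplicity $m\geq r+1$. After a translation this point is $o$. Push forward a line bundle with $\chi=0$ from the normalization of $D$. The result is a point of $\widehat\cM_0$ which needs $m$ generators at $o$. By Proposition \ref{transform} it is $\hL$ for some $L\in\cM_0$ with $h^0(L)=h^1(L)=m$.
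\end{proof}

The maximal multiplicity can be computed with symmetric curves. The use of such curves to produce points of high multiplicity is due to Bauer and Szemberg, see the appendix of \cite{Bauer}.

\begin{prop}\label{kummer}
Let $a\geq1$. Some curve of $\{\hH\}$ has a point of multiplicity at least $a$ if and only if $a^2\leq2g-1$.
\end{prop}

\begin{proof}
Let $M$ be a symmetric line bundle of class $\hH$, with a lift of the involution $-1$. At each $p\in\hA[2]$ the lift acts on the fibre of $M$ by a sign $(-1)^{q(p)}$. The function $q$ on $\hA[2]\cong\mathbb F_2^4$ is a polynomial of degree at most two, whose polar form is the reduction of $c_1(M)$ modulo $2$, see \cite[\S\S4.6--4.7]{BL}. Since $\hH$ is primitive, $q$ has degree exactly two. Hence it takes each value at least four times. In linear coordinates at $p$ and an equivariant trivialization, the Taylor series of an invariant section has only terms of degree congruent to $q(p)$ modulo $2$.

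Assume $a^2\leq2g-1$. By the holomorphic Lefschetz formula, the trace of the involution on $H^0(M)$ is $\frac14\sum_p(-1)^{q(p)}$. Twisting $M$ by the line bundles of order dividing two multiplies $(-1)^q$ by all the characters of $\hA[2]$. So we can choose $M$ with non-zero trace, and then the lift so that the trace is positive. As $h^0(M)=g-1$, the invariant sections form a space of dimension greater than $(g-1)/2$. Choose $p$ with $q(p)\equiv a$ modulo $2$. Vanishing to order $a$ at $p$ imposes at most
\[
(a-1)+(a-3)+\cdots=\lfloor a^2/4\rfloor\leq (g-1)/2
\]
linear conditions on the invariant sections. Hence the required curve exists.

Conversely, let $D\in\{\hH\}$ have multiplicity $m$ at $o$. We have to prove that $m^2\leq2g-1$. If $D\neq(-1)^*D$, these are distinct integral curves and $m^2\leq\hH^2=2g-2$. If $D=(-1)^*D$, take $M=\cO_{\hA}(D)$ with the lift which fixes the equation of $D$. The multiplicity $m_p$ of $D$ at $p\in\hA[2]$ has the parity of $q(p)$. So $m_p\geq1$ for at least three points $p\neq o$.

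Let $\widetilde D$ be the strict transform of $D$ in the blow-up of $\hA$ along $\hA[2]$. The involution acts non-trivially on $\widetilde D$. Therefore $\widetilde D$ is the pull-back of an integral curve $\Gamma$ on the smooth Kummer surface. On a K3 surface $\Gamma^2\geq-2$, so
\[
-4\leq2\Gamma^2=\widetilde D^2=2g-2-\sum_pm_p^2\leq 2g-2-m^2-3 .\qedhere
\]
\end{proof}

The next statement contains Theorem B.

\begin{teo}\label{loci}
The locus $\cW^r$ is non-empty if and only if $(r+1)^2\leq2g-1$. Each of its irreducible components $W$ satisfies
\[
\rho+g\ \leq\ \dim W\ \leq\ \max\Big\{\rho+g,\ g-1-\binom r2\Big\},
\]
where $\rho=g-(r+1)^2$. In particular $\dim W=\rho+g$ if $r(r+5)\leq2g$.
\end{teo}

\begin{proof}
The first assertion follows from Lemma \ref{multiplicity} and Proposition \ref{kummer}. Locally $\cW^r$ is the locus where a square matrix has corank at least $r+1$, which gives the lower bound.

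The locus $\cW^r$ is the union of the strata $\cM^a_0$ with $a\geq r+1$. In each of them the unobstructed sheaves form a set of dimension at most $2g-a^2\leq\rho+g$, by Lemma \ref{smooth}. The obstructed ones form a set of dimension at most $g-1-\binom r2$, by Theorem \ref{bound}. This gives the upper bound. Finally the inequality $g-1-\binom r2\leq\rho+g$ is equivalent to $r(r+5)\leq2g$.
\end{proof}

\begin{rem}
For each $g$, Theorem \ref{loci} gives the dimension of all the non-empty loci $\cW^r$ except possibly the last two. Some exception is necessary. If $(r+1)^2=2g-1$ then $\rho+g=1$, whereas $\cW^r$ is non-empty and invariant under translations, so it has dimension at least two. We have not determined the exact dimension in the remaining range, nor for which $r$ the locus $\cW^r$ contains a sheaf supported on a smooth curve. Neither question affects Theorems A and B.
\end{rem}

\begin{thebibliography}{99}

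\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~A.~Griffiths, J.~Harris, {\it Geometry of algebraic curves I}, Springer, 1985.

\bibitem{Bauer} Th.~Bauer, {\it Seshadri constants and periods of polarized abelian varieties}, with an appendix by Th.~Bauer and T.~Szemberg, Math. Ann. 312 (1998), 607--623.

\bibitem{BayerLi} A.~Bayer, C.~Li, {\it Brill-Noether theory for curves on generic abelian surfaces}, Pure Appl. Math. Q. 13 (2017), 49--76; arXiv:1704.03546.

\bibitem{Bez} R.~Bezrukavnikov, {\it The dimension of the fixed point set on affine flag manifolds}, Math. Res. Lett. 3 (1996), 185--189.

\bibitem{BL} Ch.~Birkenhake, H.~Lange, {\it Complex abelian varieties}, second edition, Springer, 2004.

\bibitem{BV} S.~Brivio, A.~Verra, {\it The Brill-Noether curve of a stable vector bundle on a genus two curve}, in: Algebraic cycles and motives, vol.~2, London Math. Soc. Lecture Note Ser. 344, Cambridge Univ. Press, 2007.

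\bibitem{Debarre} O.~Debarre, {\it Higher-dimensional algebraic geometry}, Springer, 2001.

\bibitem{FL} W.~Fulton, R.~Lazarsfeld, {\it On the connectedness of degeneracy loci and special divisors}, Acta Math. 146 (1981), 271--283.

\bibitem{Gieseker} D.~Gieseker, {\it Stable curves and special divisors: Petri's conjecture}, Invent. Math. 66 (1982), 251--275.

\bibitem{Huybrechts} D.~Huybrechts, {\it Fourier-Mukai transforms in algebraic geometry}, Oxford Univ. Press, 2006.

\bibitem{KL} D.~Kazhdan, G.~Lusztig, {\it Fixed point varieties on affine flag manifolds}, Israel J. Math. 62 (1988), 129--168.

\bibitem{KLM} A.~L.~Knutsen, M.~Lelli-Chiesa, G.~Mongardi, {\it Severi varieties and Brill-Noether theory of curves on abelian surfaces}, J. Reine Angew. Math. 749 (2019), 161--200; arXiv:1503.04465.

\bibitem{Lazarsfeld} R.~Lazarsfeld, {\it Brill-Noether-Petri without degenerations}, J. Differential Geom. 23 (1986), 299--307.

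\bibitem{Mukai1} S.~Mukai, {\it Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981), 153--175.

\bibitem{Mukai2} S.~Mukai, {\it Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. 77 (1984), 101--116.

\bibitem{Mumford} D.~Mumford, {\it Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. 9 (1969), 195--204.

\bibitem{Paris} M.~Paris, {\it Petri property for curves on abelian surfaces}, Ph.D. thesis, unpublished.

\end{thebibliography}

\end{document}
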